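\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\hsup}{\overline{\mathfrak{h}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Bounds for Subgraph Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a metric graph of rank at least $3$ and entropy $1$ has a proper subgraph of entropy at least $0.6053\ldots$, and that the equilateral $K_4$ is the only extremal graph. We also show that the best constant $\h_r$ in rank $r$ satisfies $1/(1-\h_r)=3r\log 2-\Theta(\log r)$. This proves the conjecture of Aougab, Clay and Hamed that $\h_r\to1$, and disproves their conjecture about the extremal graph.
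\end{abstract}

\maketitle

\section{Introduction}

Bers' theorem gives every closed hyperbolic surface a pants decomposition whose length is bounded in terms of the genus. Aougab, Clay and Hamed \cite{ACH} recast this as the existence of a proper subsurface of definite entropy, and they proved the analogous statement for metric graphs. As with the Bers constant, one would like to know the optimal constant and how it depends on the topology.

For a finite connected graph $G$ with a length function $\ell$, let $\hsup_G(\ell)$ be the largest entropy of a proper subgraph. Let $\h_r$ be the infimum of $\hsup_G(\ell)$ over all $G$ of rank $r$ and all $\ell$ of unit entropy. The main theorem of \cite{ACH} is that $\h_r>0$ for each $r\ge3$. Its proof is by contradiction and gives no explicit value. The authors conjecture that $\h_r$ is bounded below independently of $r$ and tends to $1$. They further conjecture that the worst case is the equilateral graph with two vertices and four parallel edges, for which $\hsup_G(\ell)=\log2/\log3=0.6309\ldots$.

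Our first theorem finds the optimal universal constant, which is slightly smaller than predicted. Throughout the paper,
\[
s=\log_2\vartheta=0.6053\ldots,\qquad\text{where $\vartheta=1.5213\ldots$ is the real root of }\vartheta^3=\vartheta+2 .
\]

\begin{theorem}\label{thm:main}
If $G$ has rank at least $3$ and $\ell$ has unit entropy, then $\hsup_G(\ell)\ge s$. Equality holds exactly when, up to subdivision, $G$ is the complete graph $K_4$ and every edge has length $\log2$. In particular, $\min_{r\ge3}\h_r=\h_3=s$.
\end{theorem}

Our second theorem shows that $\h_r\to1$. It determines the leading term of $1-\h_r$ and the order of the next term.

\begin{theorem}\label{thm:asymp}
For all $r\ge4$ we have $\h_r\ge\log_2\left(2-\frac1{r-1}\right)$. Moreover, as $r\to\infty$,
\[
3r\log2-O(\log r)\ \le\ \frac1{1-\h_r}\ \le\ 3r\log2-(1-o(1))\log r .
\]
\end{theorem}

For roses, \cite{ACH} gives the lower bound $1-4/\log(2r-3)$ when $r\ge29$. We show in Proposition~\ref{prop:rose} that the optimal constant for roses is $\log(2r-3)/\log(2r-1)$, which confirms the conjectures about roses made there.

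The closest earlier work besides \cite{ACH} is that of Kim--Lim \cite{KL}, who compute the change in entropy when an edge is added. For surfaces, the largest entropy of a proper subsurface has been studied by Basmajian--Parlier \cite{BP}. The leading term in Theorem~\ref{thm:asymp} is related to a theorem of Kapovich--Nagnibeda \cite{KN} and Lim \cite{Lim}: a unit entropy graph of rank $r$ has volume at least $(3r-3)\log2$. It follows that a typical geodesic crosses some edge at most once in this much time, on average. In a fixed dynamical system, the escape rate through a small hole is governed by the measure of the hole \cite{KeL}, and this suggests deleting such an edge. Our lower bounds all come from deleting an edge of least equilibrium measure. The difficulty is to obtain estimates that are uniform over all graphs and all metrics, however degenerate.

We do not determine $\h_r$ exactly for any $r\ge4$, nor the coefficient of $\log r$ above. In rank $4$ our lower bound is $0.7369\ldots$, and we expect the following.

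\begin{conjecture}
The infimum $\h_4$ is attained by the equilateral $K_{3,3}$, so that $\h_4=0.7618\ldots$.
\end{conjecture}

\subsection*{Outline of Paper}
Section~\ref{sec:prelim} introduces the equilibrium measure and a quadratic form that detects entropy. Section~\ref{sec:roses} treats roses. We prove the lower bounds of Theorem~\ref{thm:asymp} in Section~\ref{sec:estimate}. In Section~\ref{sec:trees} we prove the upper bound, using trivalent graphs with as many spanning trees as possible. Section~\ref{sec:reduction} reduces rank three to two graphs, Section~\ref{sec:arcs} estimates the equilibrium measure on these, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and entropy}
We use the notation of \cite{ACH}, to which we refer for the facts in this subsection. A graph has vertices $V$ and directed edges $E$. An edge $e$ has origin $o(e)$, terminus $\tau(e)$ and reverse $\bar e$, and $E_+$ contains one edge from each pair $\{e,\bar e\}$. Given a length function $\ell$, the \emph{weight} of $e$ is $x_e=\exp(-\ell(e))$. The weight of a path is the product of the weights of its edges.

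The entropy $\h_G(\ell)$ is the exponential growth rate of the number of circuits. It is nonincreasing in $\ell$ and homogeneous of degree $-1$. For a subgraph $H$ we write $\h_H(\ell)$ for the entropy of the restriction. Let $A_G(e,f)=1$ if $\tau(e)=o(f)$ and $f\ne\bar e$, let $A_G(e,f)=0$ otherwise, and put $A_{G,\ell}(e,f)=x_eA_G(e,f)$. Then $\h_G(\ell)$ is less than, equal to, or greater than $1$ according as the spectral radius of $A_{G,\ell}$ is.

Deleting a leaf does not change entropy, and vertices of valence two can be suppressed. We therefore assume that every vertex of $G$ has valence at least $3$. Then $A_G$ is irreducible, so proper subgraphs have strictly smaller entropy.

\subsection{The equilibrium measure}\label{subsec:measure}
Suppose $\h_G(\ell)=1$, and let $\bv$ be a positive vector with $A_{G,\ell}\bv=\bv$. Define
\[
\phi(v)=\sum_{o(e)=v}\bv(e),\qquad \bu(e)=\phi(o(e))-\bv(e),\qquad p(e)=\frac{\bv(e)}{\phi(o(e))},\qquad \mu(e)=\bu(e)\bv(e).
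\]
Write $\od(y)=y/(1-y)$. The first identity below is the eigenvector equation, and the others follow from it:
\begin{equation}\label{eq:basic}
\bv(e)=x_e\bu(\bar e),\qquad \mu(\bar e)=\mu(e)=\phi(o(e))^2p(e)(1-p(e)),\qquad x_e^2=\od(p(e))\od(p(\bar e)).
\end{equation}
The vector $\bu$ is a left eigenvector, so $\mu$ is a multiple of the equilibrium measure. \emph{We scale $\bv$ so that $\min\mu=1$, fix an edge $e_0$ with $\mu(e_0)=1$, and set $H=G-e_0$.}

\begin{lemma}\label{lem:vertex}
Every edge $e$ satisfies $\bu(e)^2+2\mu(e)\ge4$, or equivalently $\mu(e)\ge4p(e)/(1+p(e))$. In particular $p(e_0),p(\bar e_0)\le\frac13$. Also $\phi(v)^2\ge\frac92$ for every vertex $v$.
\end{lemma}

\begin{proof}
Some other edge $f$ at $v=o(e)$ has $p(f)\le(1-p(e))/2$. Hence
\[
4\le4\mu(f)\le\phi(v)^2(1-p(e)^2)=\bu(e)^2+2\mu(e).
\]
The last claim holds because some edge at $v$ has $p\le\frac13$.
\end{proof}

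\subsection{A quadratic form}
For any metric graph $(K,\ell)$, let $M_{K,\ell}$ be the symmetric matrix of the following form on functions on the vertices:
\[
Q_{K,\ell}(f)=\sum_vf(v)^2+\sum_{e\in E_+}\frac{x_e^2\left(f(o(e))^2+f(\tau(e))^2\right)-2x_ef(o(e))f(\tau(e))}{1-x_e^2}.
\]
This is the matrix in the weighted Ihara--Bass formula of Watanabe--Fukumizu \cite{WF}. The next lemma is known in that setting, and we include its short proof.

\begin{lemma}\label{lem:form}
If $\h_K(\ell)<1$, then $M_{K,\ell}$ is positive definite, and $M_{K,\ell}^{-1}(u,v)$ is the total weight of the reduced paths from $u$ to $v$.
\end{lemma}

\begin{proof}
Fix $v$. Let $f(u)$ be this total weight, and let $b(e)$ be the part of $f(o(e))$ that comes from paths beginning with $e$. Then $b(e)=x_e(f(\tau(e))-b(\bar e))$, so $b(e)=(x_ef(\tau(e))-x_e^2f(o(e)))/(1-x_e^2)$. Summing over the edges at each vertex gives $M_{K,\ell}f=\delta_v$. In the same way $M_{K,t\ell}$ is invertible for all $t\ge1$. It tends to the identity as $t\to\infty$, so it is positive definite.
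\end{proof}

We return to the setting of Section~\ref{subsec:measure}. To each edge $e$ we attach the numbers
\[
T=\tanh\frac{\ell(e)}2,\qquad \eta=\frac{\bu(e)-\bu(\bar e)}{\bu(e)+\bu(\bar e)},\qquad \omega=\frac{1-T^2}{1-T^2\eta^2}\le1,\qquad \kappa=2-2p(e)-2p(\bar e),
\]
and the linear forms
\[
X(f)=\frac{\sqrt T}2\bigl(f(o(e))+f(\tau(e))\bigr),\qquad W(f)=\frac1{2\sqrt T}\bigl(f(o(e))-f(\tau(e))\bigr).
\]
We usually omit $e$ from the notation. Since $p$ sums to $1$ at each vertex,
\begin{equation}\label{eq:GB}
\sum_{E_+}\kappa=2r-2 .
\end{equation}
Substituting $\phi(o(e))=\bu(e)+x_e\bu(\bar e)$ and $x_e=(1-T)/(1+T)$ gives
\begin{equation}\label{eq:coords}
\begin{gathered}
1-2p(e)=\frac{T+\eta}{1+T\eta},\qquad \kappa=\frac{2T(1-\eta^2)}{1-T^2\eta^2}>0,\\
W(\phi)=\eta X(\phi),\qquad X(\phi)^2=\frac{2\mu\kappa}{\omega(1-\eta^2)^2}.
\end{gathered}
\end{equation}
Applying Lemma~\ref{lem:vertex} to the orientation of $e$ with $\eta\le0$, we obtain
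\begin{equation}\label{eq:mu}
\mu\ge\frac{4(1-T)}{3-T},\qquad\text{and}\qquad \mu\ge\frac43\ \text{ if }|\eta|\ge T .
\end{equation}
Next, share each term $f(v)^2$ of $Q_{H,\ell}$ among the edges at $v$ in the proportions $p(e)$. As $(1-x_e^2)p(e)=x_e\phi(\tau(e))/\phi(o(e))-x_e^2$, each edge of $H$ then contributes a square:
\begin{equation}\label{eq:ground}
Q_{H,\ell}=\sum_{E_+(H)}\omega(W-\eta X)^2+Q_\partial,\qquad Q_\partial(f)=p(e_0)f(o(e_0))^2+p(\bar e_0)f(\tau(e_0))^2 .
\end{equation}
Finally, if we alter the length of an edge so that $T$ becomes $\sigma T$, then the form changes by
\begin{equation}\label{eq:change}
(\sigma-1)X^2+(\sigma^{-1}-1)W^2 .
\end{equation}

\subsection{Computations with entropy}\label{subsec:comp}
For $0<t<1$ define the increasing function $Y_t$ by $\od(Y_t(y))=\od(y)^t$. Then
\begin{equation}\label{eq:ode}
Y_t'=t\,\frac{Y_t(1-Y_t)}{y(1-y)},\qquad Y_t''=Y_t'\,\frac{t(1-2Y_t)-(1-2y)}{y(1-y)} .
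\end{equation}
On $[0,\frac12]$ we have $y\le Y_t(y)\le\frac12$, so $Y_t$ is concave there. For edge weights $x_i$, put $y_i=x_i/(1+x_i)$. Solving the eigenvector equation shows that the entropy is at least $t$ if and only if
\begin{itemize}
\item $\sum_iY_t(y_i)\ge\frac12$, for a rose;
\item $Y_t(y_1)+Y_t(y_2)+Y_t(y_3)\ge1$, for a theta graph;
\item $x_3^{2t}\cdot\dfrac2{x_1^{-t}-1}\cdot\dfrac2{x_2^{-t}-1}\ge1$, for a barbell whose bar has weight $x_3$.
\end{itemize}
In each case equality means that the entropy equals $t$. We write $Y=Y_s$. The equation defining $s$ is equivalent to
\begin{equation}\label{eq:s}
Y(\tfrac13)+2Y(\tfrac15)=1 .
\end{equation}
The graph $K_4$ with all lengths $\log2$ has unit entropy. Deleting any edge leaves a theta graph with weights $\frac12,\frac14,\frac14$, which has entropy $s$ by \eqref{eq:s}.

\section{Roses}\label{sec:roses}

For roses, the concavity of $Y_t$ already gives the optimal bound.

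\begin{proposition}\label{prop:rose}
Deleting a longest petal from a unit entropy rose with $r\ge3$ petals leaves entropy at least $t=\log(2r-3)/\log(2r-1)$. Equality holds for the equilateral rose.
\end{proposition}

\begin{proof}
Let the first petal be longest. Then $(y_i)$ lies in the simplex given by $y_i\ge y_1\ge0$ and $\sum y_i=\frac12$. The vertices of this simplex are $(\frac1{2r},\dots,\frac1{2r})$ and the points with $y_i=\frac12$ for one $i\ge2$. The concave function $\sum_{i\ge2}Y_t(y_i)$ equals $\frac12$ at each of them.
\end{proof}

\section{Estimating the Entropy of a Subgraph}\label{sec:estimate}

To show that $\h_H(\ell)\ge t$, it suffices to find lengths $\ell'\ge t\ell$ for which $Q_{H,\ell'}$ is not positive definite. The first lemma says how much we may shorten each edge. For $0<g<1$ set
\[
\theta(g)=\log_2\frac{18-2g}{9+2g}=1-\frac g{3\log2}+O(g^2).
\]

\begin{lemma}\label{lem:shrink}
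If $\tanh(\ell'(e)/2)\ge T\left(1-g\frac{1-T^2}{2\mu}\right)$, then $\ell'(e)\ge\theta(g)\ell(e)$.
\end{lemma}

\begin{proof}
Put $t=\theta(g)$ and $a=\ell(e)/2$. We must show that $\mu k\ge g/2$, where
\[
k=\frac{T-\tanh(ta)}{T(1-T^2)}=\frac{\sinh((1-t)a)\cosh^2a}{\sinh a\,\cosh(ta)} .
\]
By the definition of $\theta$, we have $k=g/2$ when $T=\frac13$. Now
\[
\frac{d}{da}\log k=(1-t)\coth((1-t)a)-\coth a+2T-t\tanh(ta),
\]
and the first term lies between $1/a$ and $\coth a$. So the derivative lies between $1/a-2/\sinh(2a)\ge0$ and $2T$. For $T\ge\frac13$ we are done, as $\mu\ge1$. The logarithmic derivative of $4(1-T)/(3-T)$ with respect to $a$ is $-2(1+T)/(3-T)\le-\frac23$. Hence $4k(1-T)/(3-T)$ is nonincreasing for $T\le\frac13$, and \eqref{eq:mu} finishes the proof.
\end{proof}

\subsection{A bound in every rank}

\begin{proposition}\label{prop:explicit}
If $r\ge4$, then $\h_H(\ell)\ge\log_2\left(2-\frac1{r-1}\right)$.
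\end{proposition}

\begin{proof}
Let $g=9/(6r-8)\le\frac9{16}$, so that $\theta(g)$ is the claimed bound. On each edge of $H$ put $\sigma_0=1-g(1-T^2)/(2\mu)$, and note that $\sigma_0\ge\max\{T,\frac12\}$. Replace $T$ by $\sigma T$, where $\sigma=\max\{\sigma_0,|\eta|\}$. By Lemma~\ref{lem:shrink} the new lengths satisfy $\ell'\ge\theta(g)\ell$. By \eqref{eq:coords} and \eqref{eq:change}, the change on one edge lowers the value of the form at $\phi$ by
\[
d=(1-\sigma)\left(1-\frac{\eta^2}\sigma\right)\frac{2\mu\kappa}{\omega(1-\eta^2)^2}.
\]

We claim that $d\ge g\kappa$. If $\sigma=|\eta|$, then $\mu\ge\frac43$ by \eqref{eq:mu}, and $d\ge2\mu\kappa/(1+|\eta|)^2\ge\frac23\kappa$. If $\sigma=\sigma_0$, put $\beta=\eta^2/(1-\eta^2)$. Then
\[
d=g\kappa\left(1-\tfrac{1-\sigma}\sigma\beta\right)\left(1+(1-T^2)\beta\right),
\]
which is at least $g\kappa$ provided that $2\mu\sigma-g(1-T^2)\beta\ge g$. When $|\eta|\le T$, the left side of this condition is at least $2\mu\sigma-gT^2=2\mu-g\ge g$. When $T<|\eta|\le\sigma$, it equals $2\mu(\sigma-(1-\sigma)\beta)\ge2\mu\sigma/(1+\sigma)\ge\frac89$. This proves the claim.

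By \eqref{eq:GB} and \eqref{eq:ground}, we conclude that
\[
Q_{H,\ell'}(\phi)\le\sum_{e\in\{e_0,\bar e_0\}}\left(\frac1{1-p(e)}+g(1-2p(e))\right)-g(2r-2).
\]
Each summand is a convex function of $p(e)\in[0,\frac13]$, and so is at most $\frac32+\frac g3$. Thus $Q_{H,\ell'}(\phi)\le0$, and $\h_H(\ell')\ge1$ by Lemma~\ref{lem:form}.
\end{proof}

\subsection{The asymptotic bound}
For large $r$ the test function $\phi$ loses a factor of $\frac32$ in $1-\h_H(\ell)$. We avoid this loss by locating the first pole of a generating function for the excursions from $e_0$.

\begin{proposition}\label{prop:lower}
We have $1-\h_H(\ell)\le\dfrac1{3r\log2}+O\left(\dfrac{\log r}{r^2}\right)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
On each edge of $H$ put $\rho=\omega(1-\eta^2)/(2\mu)\le(1-T^2)/(2\mu)$, and replace $T$ by $(1+z\rho)T$. By \eqref{eq:change} the form becomes
\[
Q_{H,\ell}+z\dot Q+\sum\frac{z^2}{1+z\rho}\,\rho^2W^2,\qquad\text{where }\dot Q=\sum\rho(X^2-W^2)
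\]
and the sums are over $E_+(H)$. Let $M_z$ be its matrix, where we allow $z$ to be complex. Put
\[
\xi=\bv(e_0)\delta_{o(e_0)}+\bv(\bar e_0)\delta_{\tau(e_0)},\qquad \Psi(z)=\xi^TM_z^{-1}\xi .
\]
The function $\Psi$ is rational. By \eqref{eq:ground} we have $M_0\phi=\xi$. Together with \eqref{eq:GB} and \eqref{eq:coords}, this gives
\begin{equation}\label{eq:Psi0}
\Psi(0)=2+\bv(e_0)^2+\bv(\bar e_0)^2,\qquad -\Psi'(0)=\dot Q(\phi)=\sum\kappa\ge2r-4 .
\end{equation}

\emph{Step 1: the poles of $\Psi$.} On each edge, minimizing over $X$ gives
\[
\omega(W-\eta X)^2+\rho(X^2-W^2)\ge\rho\,\frac{\omega(1-\eta^2)-\rho}{\rho+\omega\eta^2}\,W^2\ge\rho^2W^2 .
\]
Hence $Q_{H,\ell}+\dot Q\ge\sum\rho^2W^2+Q_\partial$. Since $\bv(e)^2/p(e)=1/(1-p(e))\le\frac32$ for $e=e_0,\bar e_0$, the Cauchy--Schwarz inequality gives $|\xi^Tf|^2\le3Q_\partial(f)$. Both inequalities extend to the associated Hermitian forms.

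Let $z$ be nonreal with $|z|\le\frac18$ and $M_z$ invertible. Let $\Lambda(\zeta)=\re\zeta+(1-\re z)\im\zeta/\im z$ be the real linear functional with $\Lambda(1)=\Lambda(z)=1$. As $\rho\le\frac12$, on the disc $|z|\le\frac18$ the function $z^2/(1+z\rho)$ is bounded by $\frac1{60}$ and its derivative is bounded by $\frac3{10}$. So $|\Lambda(z^2/(1+z\rho))|<1$. For $f=M_z^{-1}\xi$ we have $\bar f^{\,T}M_zf=\overline{\Psi(z)}$. Applying $\Lambda$, we find that
\[
\Lambda\bigl(\overline{\Psi(z)}\bigr)\ge Q_\partial(f)\ge\tfrac13|\Psi(z)|^2 .
\]
In particular $|\Psi(z)|\le4/|\im z|$, so the poles of $\Psi$ in $|z|<\frac18$ are real and simple. Letting $z$ approach a pole vertically in the inequality $\Lambda(\overline{\Psi(z)})\ge0$ shows that its residue is positive. There are no poles in $[0,\frac18]$, because such $z$ only lengthen the edges of $H$.

\emph{Step 2: positivity.} Define
\[
F(w)=\tfrac12\left(\Psi\left(\tfrac{1-w}{24}\right)-\bv(e_0)^2-\bv(\bar e_0)^2\right)=\sum_{k\ge0}a_kw^k .
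\]
For $z=(1-w)/24$, the new weight $2/(1+T+z\rho T)-1$ of an edge is a power series in $w$ with nonnegative coefficients, since $T(1+\rho)<1$. By Lemma~\ref{lem:form}, $\Psi$ is a sum over paths for $0\le w\le1$, and the trivial paths account for the subtracted terms. So $a_k\ge0$. By \eqref{eq:Psi0} we have $F(1)=1$, and the tails $t_k=\sum_{j>k}a_j$ satisfy
\[
0\le t_k\le1,\qquad \sum_{k\ge0}t_k=F'(1)\ge\frac{r-2}{24}.
\]

\emph{Step 3: the first pole.} By Step 1, the poles $w_j$ of $F$ in $|w|<2$ lie in $(1,2)$, are simple, and have negative residues. On $|w|=2$ we have $|1-w^2/4|=|\im w|$, so $(1-w^2/4)F(w)$ is bounded there by an absolute constant. The residue theorem gives
\[
a_k-\tfrac14a_{k-2}=\sum_jc_jw_j^{-k}+O(2^{-k}),\qquad c_j>0 .
\]
Let $\lambda$ be the largest of $\frac12$ and the numbers $1/w_j$, and put $d_k=a_{k+1}-\lambda a_k$. Then $d_k\le\frac14d_{k-2}+O(2^{-k})$, so $d_k\le O((k+1)2^{-k})$. The same upper bound follows for $t_{k+1}-\lambda t_k=\sum_{j>k}d_j$. Summing over $k\ge N=\lceil2\log_2r\rceil$ yields
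\[
(1-\lambda)\left(\frac{r-2}{24}-N\right)\le(1-\lambda)\sum_{k\ge N}t_k\le t_N+O(N2^{-N})\le1+O(1/r).
\]
Hence for large $r$ we have $\lambda>\frac12$, and $\Psi$ has a pole at $-g$, where
\[
g=\frac{1/\lambda-1}{24}\le\frac1r+O\left(\frac{\log r}{r^2}\right).
\]
The matrix $M_{-g}$ is singular. Lemmas~\ref{lem:form} and~\ref{lem:shrink} now give $\h_H(\ell)\ge\theta(g)$.
\end{proof}

\section{Graphs with Many Spanning Trees}\label{sec:trees}

For the upper bound on $\h_r$ we need a graph in which no edge lies on many short circuits. We obtain it from an extremal problem by switching edges, in the spirit of Erd\H{o}s--Sachs \cite{ES}.

In this section $n=2r-2$ is large and $\varepsilon=(\log n)/n$. Let $G$ have the most spanning trees among trivalent graphs on $n$ vertices, with loops and multiple edges allowed. Let $\Delta$ be its Laplacian and $\Gamma$ the pseudoinverse of $\Delta$. The effective resistance is $R(a,b)=(\delta_a-\delta_b)^T\Gamma(\delta_a-\delta_b)$. We write $J$ for an all-ones matrix.

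\begin{lemma}\label{lem:resistance}
For all vertices $a,b$ we have $R(a,b)\le\frac43$.
\end{lemma}

\begin{proof}
Let $R=R(a,d)$ be maximal. Take an edge $e$ from $a$ to $b$ and an edge $f$ from $d$ to $c$, and put $\alpha=\delta_a-\delta_d$ and $\beta=\delta_b-\delta_c$. If $f\ne\bar e$, replacing these edges by $ac$ and $bd$ adds $\alpha\beta^T+\beta\alpha^T$ to $\Delta$. By the matrix-tree theorem, this multiplies the number of spanning trees by $(1+\alpha^T\Gamma\beta)^2-R(a,d)R(b,c)$. Therefore
\[
1+\alpha^T\Gamma\beta\le\sqrt{1+R^2}.
\]
This also holds if $f=\bar e$, since then $\beta=-\alpha$. The average of $\beta$ over the nine choices of $(e,f)$ is $(I-\Delta/3)\alpha$. So $R+\frac13\le\sqrt{1+R^2}$, that is, $R\le\frac43$.
\end{proof}

\begin{lemma}\label{lem:green}
The graph $G$ is simple, and the following hold.
\begin{enumerate}
\item $\Gamma(a,a)=\frac23+O(\varepsilon)$, and $\Gamma(a,b)=\frac13+O(\varepsilon)$ for adjacent $a,b$. All entries of $\Gamma$ are at least $-O(\varepsilon)$.
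\item $\|\Gamma\|=O(\log n)$.
\item $\tr\Gamma\le\frac23n-\log_2n+O(\log\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Simple random walk on the trivalent tree has Green function $2^{1-d}$ at distance $d$, and its $k$-step transition probabilities are at most $(\sqrt8/3)^k$. Choose an even $K=O(\log n)$ with $\sum_{k\ge K}(\sqrt8/3)^k\le1/n$. With $U=I-\Delta/3$ we have
\[
\Gamma=\frac13\sum_{k<K}U^k-\frac K{3n}J+\Theta,
\]
where $\Theta=U^K\Gamma$ is positive semidefinite. Fix a lift of $a$ to the universal cover. Each lift of $b$ at distance $d$ from it contributes at least $\frac23\,2^{-d}-\frac1n$ to the $(a,b)$ entry of the first term.

In particular $\Gamma(a,a)\ge\frac23-O(\varepsilon)+\Theta(a,a)$ for all $a$. Averaging Lemma~\ref{lem:resistance} over $b$ gives $\Gamma(a,a)+\frac1n\tr\Gamma\le\frac43$. So $\Gamma(a,a)=\frac23+O(\varepsilon)$, and the diagonal entries of $\Theta$, hence all its entries, are $O(\varepsilon)$. This gives (2) and the lower bound on the entries of $\Gamma$. For each of the three edges $ab$ at $a$ we have $\Gamma(a,b)\ge\frac13-O(\varepsilon)$, and these three numbers sum to $3\Gamma(a,a)-1+\frac1n$. This proves (1). A loop or multiple edge would give $\Gamma(a,b)\ge\frac23-O(\varepsilon)$, so there are none.

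For (3), let $j=\lfloor\log_2(1/\varepsilon)\rfloor$. The ball of radius $j$ in the tree has $O(1/\varepsilon)$ vertices, and $\frac23\,2^{-d}$ sums to $1$ over the sphere of radius $d\ge1$. By Lemma~\ref{lem:resistance} and (1),
\[
\sum_b\left(\tfrac43-R(a,b)\right)\ge\sum_{\operatorname{dist}(a,b)\le j}\bigl(2\Gamma(a,b)-O(\varepsilon)\bigr)\ge2j-O(1).
\]
The average of the left side over $a$ is $\frac43n-2\tr\Gamma$.
\end{proof}

We now perturb the equilateral metric so that the saving in (3) is shared among all the edges.

\begin{proposition}\label{prop:upper}
There is a unit entropy length function $\ell$ on $G$ with
\[
\frac1{1-\hsup_G(\ell)}\le3r\log2-\log r+O(\log\log r).
\]
\end{proposition}

\begin{proof}
The notation $\tO$ suppresses a fixed power of $\log n$. Multiplicative errors in matrices and vectors are entrywise.

\emph{Step 1: the nonbacktracking walk.} The matrix $P_0=A_G/2$ is doubly stochastic of size $3n$. For edges $e$ from $a$ to $b$ and $f$ from $c$ to $d$, put
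\[
Z(e,f)=\tfrac43\One_{f=e}-\tfrac23\One_{f=\bar e}+\tfrac13(2\delta_b-\delta_a)^T\Gamma(2\delta_c-\delta_d).
\]
For a function $h$ on $V$, the matrix $I-P_0$ sends $2h\circ\tau-h\circ o$ to $(\Delta h)\circ\tau$. It follows that $(I-P_0)Z=I-J/(3n)$. The columns of $Z$ sum to $\frac23$. By Lemma~\ref{lem:green}(1) and the maximum principle, $\Gamma(\delta_c+\delta_d)$ takes values between $-O(\varepsilon)$ and $1+O(\varepsilon)$. Thus $Z$ has bounded entries, and
\begin{equation}\label{eq:Z}
\begin{gathered}
Z(e,e)=1+O(\varepsilon),\qquad Z(e,\bar e)=O(\varepsilon),\\
Z(f,e)+Z(f,\bar e)\le\tfrac23+O(\varepsilon)\quad\text{for }f\ne e,\bar e.
\end{gathered}
\end{equation}

By Lubetzky--Peres \cite[Proposition~3.1]{LP}, $A_G$ is unitarily block diagonal on the orthogonal complement of the constants, with blocks of size at most two. Its eigenvalues there are $\pm1$ and the roots of $t^2-\lambda t+2$, where $\lambda\ne3$ is an adjacency eigenvalue of $G$. By Lemma~\ref{lem:green}(2), the corresponding eigenvalues of $L_0=(I+P_0)/2$ have modulus at most $1-c/\log n$ for some $c>0$. So for $K=\lceil\log^3n\rceil$, all entries of $L_0^K$ are $(1+o(1))/(3n)$.

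Consequently, for any stochastic matrix of the form $L_0(1+\tO(1/n))$, all entries of the $K$th power are at least $1/(6n)$. The rows of its $j$th power are then within $2^{-\lfloor j/K\rfloor}$ of the stationary distribution in total variation. We call this the \emph{mixing estimate}. For $j=N:=\lceil\log^5n\rceil$ the error is smaller than any power of $1/n$.

\emph{Step 2: the metric.} Put $z(e)=Z(e,e)+Z(e,\bar e)$ and
\[
m(e)=\tfrac12(z(e)+z(\bar e))=\tfrac23+\tfrac16(\delta_a+\delta_b)^T\Gamma(\delta_a+\delta_b).
\]
Both are $1+O(\varepsilon)$. By Lemma~\ref{lem:green}(3),
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{E_+}m=\frac{5n+1}6+\tr\Gamma\le3r-\log_2r+O(\log\log r).
\end{equation}
At a vertex with outgoing edges $e_1,e_2,e_3$, write $m_i=m(e_i)$. Define numbers $\alpha(e_i)$ and transition probabilities by
\[
\exp(-\alpha(e_1)-\alpha(e_2))=\frac{m_1+m_2-m_3}{2\sqrt{m_1m_2}},\qquad P(\bar e_1,e_2)=\frac{m_1+m_2-m_3}{2m_1},
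\]
and by the same formulas with the indices permuted. Set $\ell(e)=\alpha(e)+\alpha(\bar e)=\log2+O(\varepsilon)$.

The matrix $P=P_0(1+O(\varepsilon))$ is stochastic, with stationary distribution $m/(2\Sigma)$. It is the conjugate of $A_{G,\ell}$ by the diagonal matrix with entries $\sqrt m\exp(-\alpha)$. Hence $\h_G(\ell)=1$. The conjugacy also shows that the stationary mean $\bar\ell$ of $\ell$ equals the entropy rate of $P$. Each row of $P$ has two nonzero entries, so $\bar\ell\le\log2$.

Put $\rho=1+1/(\Sigma+4)$ and $\delta=(\log\rho)/\bar\ell$, so that $1/\delta\le(\Sigma+5)\log2$. By \eqref{eq:Sigma} it suffices to prove that $\h_{G-e}(\ell)<1-\delta$ for each edge $e$. The matrix $A_{G,(1-\delta)\ell}$ is diagonally conjugate to
\[
B=\operatorname{diag}(\exp(\delta\ell))\,P=\rho P\,(1+\tO(n^{-2})).
\]
So it suffices to find a positive vector $\psi$ with $B\psi<\psi$ outside $\{e,\bar e\}$.

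\emph{Step 3: the vector $\psi$.} By the mixing estimate, $u=\frac12\sum_{j\ge0}\left(\frac{I+P}2\right)^j(\ell-\bar\ell)$ is $\tO(1/n)$, and it solves $(I-P)u=\ell-\bar\ell$. So $v=1+\delta u$ satisfies $v=1+\tO(n^{-2})$ and $Bv=\rho v+\tO(n^{-4})$. As $\Sigma=\frac32n+O(\log n)$,
\[
(B-I)v=\Sigma^{-1}\left(1-\tfrac8{3n}+\tO(n^{-2})\right).
\]
Let $\zeta$ equal $(1-\frac{N+3}{3n})/z$ on $\{e,\bar e\}$ and vanish elsewhere. With $L=(I+B)/2$, define
\[
k=\frac12\sum_{j<N}L^j\zeta,\qquad \psi=v-k .
\]
Outside $\{e,\bar e\}$ we have $(B-I)k=L^N\zeta$. The mixing estimate for $(I+\rho P)/(1+\rho)$ gives
\[
L^N\zeta=\left(\frac{1+\rho}2\right)^N\frac{m(e)(\zeta(e)+\zeta(\bar e))}{2\Sigma}\,(1+\tO(n^{-2}))=\Sigma^{-1}\left(1-\tfrac1n+\tO(n^{-2})\right).
\]
Hence $B\psi<\psi$ outside $\{e,\bar e\}$.

It remains to show that $\psi>0$. Let $k_0=\frac12\sum_{j<N}L_0^j\zeta$. Apply $\frac12\sum_{j<N}L_0^j$ to the identity $\zeta=(I-P_0)Z\zeta+J\zeta/(3n)$ to get
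\[
k_0=Z\zeta-L_0^NZ\zeta+\frac N{6n}J\zeta\le Z\zeta+\frac N{3n}+\tO(n^{-2}).
\]
Here we used the mixing estimate and the positivity of the column sums of $Z$. By \eqref{eq:Z}, we obtain $k_0\le1-\frac1n+\tO(n^{-2})$ on $\{e,\bar e\}$ and $k_0\le\frac23+o(1)$ elsewhere.

Finally, $k$ and $k_0$ arise by applying the same polynomial, in $B$ and in $P_0$ respectively, to $\zeta$. This polynomial has degree less than $N$, nonnegative coefficients and constant term $c_0=1-2^{-N}$. Therefore $k-c_0\zeta=(k_0-c_0\zeta)(1+\tO(1/n))$. On $\{e,\bar e\}$ we have $0\le k_0-c_0\zeta\le\tO(1/n)$. So both bounds on $k_0$ also hold for $k$, and $k<v$.
\end{proof}

Propositions~\ref{prop:explicit}, \ref{prop:lower} and~\ref{prop:upper} together prove Theorem~\ref{thm:asymp}.

\section{Reduction}\label{sec:reduction}

Since $\log_2\frac53>s$, Proposition~\ref{prop:explicit} proves Theorem~\ref{thm:main} for $r\ge4$. From now on $G$ has rank $3$ and $\h_G(\ell)=1$.

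\begin{lemma}\label{lem:bridge}
If $G$ has a separating edge, then there is a unit entropy graph $(G',\ell')$ of rank $3$, with a loop and with no separating edge, such that $\hsup_{G'}(\ell')\le\hsup_G(\ell)$.
\end{lemma}

\begin{proof}
For a pointed metric graph let $\varrho(t)=\sum_\gamma\exp(-t\ell(\gamma))$, summed over the nontrivial reduced closed paths at the basepoint. By the normal form in a free product, the entropy of a wedge of two graphs of positive rank is the solution of $\varrho_1(t)\varrho_2(t)=1$.

As $G$ has rank $3$, a separating edge, of length $b$ say, cuts off a single loop, of length $c$ say. This edge and loop together have
\[
2/\varrho(t)=\exp(t(2b+c))-\exp(2tb).
\]
Let $t=\hsup_G(\ell)<1$. Replace the edge and the loop by one loop, of length $c'$, with the same value of $\varrho(t)$. That is, $\exp(tc')-1=2/\varrho(t)$. All proper subgraphs still have entropy at most $t$. By the convexity of $y\mapsto y^{1/t}$, we have $\exp(c')-1\le\exp(2b+c)-\exp(2b)$. So $\varrho(1)$ has not decreased, and the new graph has entropy at least $1$. Rescale it to unit entropy and repeat.
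\end{proof}

We may therefore assume that $G$ has no separating edge. Fix $\bv$ and $e_0$ as in Section~\ref{subsec:measure}. We now make $G$ trivalent by inserting edges of length zero. At a vertex $v$ of valence at least $4$, pull two of the edges off along a new edge $f$. If $v$ is a cut point, take these two edges from different components of $G\setminus\{v\}$. Then no separating edge is created.

Define $\bv(f)$ to be the sum of $\bv$ over the old edges at $\tau(f)$, and likewise $\bv(\bar f)$. Then \eqref{eq:basic} holds with $x_f=1$. Both $p(f)$ and $1-p(f)$ are at least the least value of $p$ at $v$, so $\mu(f)\ge1$. Hence Lemma~\ref{lem:vertex} remains valid. The entropy of $H=G-e_0$ is unchanged, and the criteria of Section~\ref{subsec:comp} still apply.

There are two trivalent graphs of rank $3$ without separating edges. One is $K_4$. The other is the \emph{necklace}, a $4$-cycle with two opposite edges doubled. Call the two endpoints of $e_0$ the \emph{marked points}. The graph $H$ has two trivalent vertices, which cut it into three \emph{arcs}. There are three possibilities.
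\begin{enumerate}
\item[(I)] $G=K_4$, and $H$ is a theta graph with the marked points on different arcs.
\item[(II)] $G$ is the necklace, and $H$ is a theta graph with both marked points on one arc.
\item[(III)] $G$ is the necklace, and $H$ is a barbell with one marked point on each loop.
\end{enumerate}

\section{Equilibrium Measure Bounds on Arcs}\label{sec:arcs}

At a marked point $u$, let $\xi_u$ be the value of $\bv$ on $e_0$, oriented away from $u$. Since $\mu(e_0)=1$, we have $\phi(u)=\xi_u+1/\xi_u$, and $\xi_u^2\le\frac12$ by Lemma~\ref{lem:vertex}. Let $f_1,f_2$ be the other edges at $u$. From $\mu(f_i)\ge1$ and the definitions,
\begin{equation}\label{eq:marked}
\bv(f_i)\ge\xi_u,\qquad \bv(f_1)+\bv(f_2)=1/\xi_u,\qquad 2\bv(f_1)\bv(f_2)=\mu(f_1)+\mu(f_2)-1 .
\end{equation}

\begin{lemma}\label{lem:edge}
For $f\in\{f_1,f_2\}$ we have $x_f\le1/(3\xi_u^2)$ and $\xi_ux_f\le1/\sqrt3$.
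\end{lemma}

\begin{proof}
As $x_f\le1$, we may assume that $\xi=\xi_u>1/\sqrt3$, and then the first claim implies the second. By \eqref{eq:marked}, $\bv(f)\le1/\xi-\xi<\phi(u)/2$, so $\mu(f)\le2(1-\xi^2)<\frac43$. By Lemma~\ref{lem:vertex},
\[
x_f=\frac{\mu(f)}{\bu(f)\bu(\bar f)}\le\frac{\mu(f)}{4-2\mu(f)}\le\frac1{3\xi^2}.\qedhere
\]
\end{proof}

Consider an arc of weight $x$ from $v$ to $v'$, possibly with $v=v'$, that contains $k$ marked points. Let $a,\nu$ be the values of $\bu,\bv$ on the edge by which the arc leaves $v$. Let $b,\nu'$ be the corresponding values at the other end. Put $m=a\nu\ge1$ and $m'=b\nu'\ge1$. For a marked point $u$ on the arc, let $\lambda_u,\lambda_u'$ be the weights of the subarcs from $u$ to $v$ and to $v'$. Then \eqref{eq:basic} gives
\[
\nu=xb+\sigma,\qquad \nu'=xa+\sigma',\qquad\text{where }\ \sigma=\sum_u\xi_u\lambda_u,\quad \sigma'=\sum_u\xi_u\lambda_u' .
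\]
Define
\[
y=\frac x{1+x},\qquad \Phi=\frac{\phi(v)+\phi(v')}2,\qquad q=\frac{\nu+\nu'}{2\Phi}.
\]
We call $q$ the \emph{share} of the arc. Note that $\od(q)=(\nu+\nu')/(a+b)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:share}
\Phi^2q(1-q)=\tfrac14(\nu+\nu')(a+b)\ge\tfrac14\bigl(\sqrt m+\sqrt{m'}\bigr)^2\ge1 .
\end{equation}
The next lemma bounds the amount by which $q$ exceeds $y$. Let $D(y)=2y/(1+y)$, so that $\od(D(y))=2\od(y)$, and let $D^k$ be the $k$th iterate of $D$.

\begin{lemma}\label{lem:arc}
Every arc satisfies the following.
\begin{enumerate}
\item $y\le q\le D^k(y)$.
\item If $k\ge1$, then $q\le D^{k-1}(y)+\frac2{15}$. When $k=1$, equality forces $p=\frac13$ on every directed edge of the arc.
\item $\phi(v)\nu+\phi(v')\nu'\le2y\Phi^2+\frac43k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a marked point, $\bu(f_2)=\bv(f_1)+\xi_u\le2\bv(f_1)$. So $xb\le\nu\le2^kxb$, and similarly $xa\le\nu'\le2^kxa$.

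(2) Put $w=2^{k-1}xab$, $t=m-w$ and $t'=m'-w$. Then
\begin{equation}\label{eq:excess}
q-D^{k-1}(y)=q-\frac w{ab+w}=\frac{\chi}{2\Phi},\qquad\text{where }\chi=\frac{tb+t'a}{ab+w}.
\end{equation}
We first check that
\begin{equation}\label{eq:tt}
t+t'\le1,\qquad t/a\le1/\sqrt3,\qquad t'/b\le1/\sqrt3 .
\end{equation}
If $k=1$, then $2w=m+m'-1$ by \eqref{eq:marked}, and $t/a=\xi_u\lambda_u$. If $k=2$, let $m_0\ge1$ be the value of $\mu$ on the middle edge. Multiplying the last identity of \eqref{eq:marked} at the two marked points gives
\[
2w=\frac{(m+m_0-1)(m'+m_0-1)}{m_0}\ge m+m'-1 .
\]
In this case $t/a=\nu-2xb\le\xi_u\lambda_u$ for the marked point $u$ next to $v$, by the first inequality of \eqref{eq:marked} at the other marked point. In both cases \eqref{eq:tt} follows from Lemma~\ref{lem:edge} and symmetry.

Suppose that $m\ge\frac43$; the case $m'\ge\frac43$ is symmetric. If $t,t'>0$, then $w\ge\frac43-t\ge3t(1-t)\ge3tt'$, and expanding $(a-\sqrt3\,t)(b-\sqrt3\,t')\ge0$ gives $\chi\le1/\sqrt3$. If $t\le0$ or $t'\le0$, this bound on $\chi$ is immediate. Moreover $\phi(v)\ge2\sqrt m$, so $2\Phi\ge4/\sqrt3+3/\sqrt2>4.43$. Hence $\chi/(2\Phi)<0.131<\frac2{15}$.

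Now suppose that $m,m'\le\frac43$. Regard \eqref{eq:excess} as a function of independent variables $a,b,m,m',w$, with $2\Phi=a+m/a+b+m'/b$. It decreases in $w$, so we may assume that $t+t'=1$. Then $t,t'\in[\frac13,\frac23]$. Lemma~\ref{lem:vertex} gives $a^2\ge4-2m\ge\frac43$ and $b^2\ge4-2m'\ge\frac43$. In this range $\Phi$ is strictly increasing in $a$. Also $\partial\chi/\partial a$ has the sign of
\[
t'w-tb^2\le t'(\tfrac43-t')-\tfrac43(1-t')\le0 .
\]
The same holds for $b$. So we may assume that $a=\sqrt2\,\alpha$ and $b=\sqrt2\,\beta$, where $\alpha=\sqrt{2-m}$ and $\beta=\sqrt{2-m'}$. Put $c=\alpha\beta\in[\frac23,1]$ and $d=(\alpha-\beta)^2\le(1-c)^2$. Substitution gives
\[
\frac\chi{2\Phi}=\frac{2c(1+d)}{(3+2c-d)(c+2)} .
\]
This is at most $\frac2{15}$, because
\begin{align*}
(3+2c-d)(c+2)-15c(1+d)&=2(1-c)(3-c)-2d(8c+1)\\
&\ge4(1-c)(2c-1)^2\ge0 .
\end{align*}
Equality in (2) requires $m=m'=1$ and $a=b=\sqrt2$. For $k=1$, this and \eqref{eq:marked} give $p=\frac13$ along the arc.

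(3) If $x=1$, then $\phi$ is constant on the arc, and the left side equals $\Phi^2+\sum_u(1+\xi_u^2)$. Here $\xi_u^2\le\frac13$ by Lemma~\ref{lem:edge}. If $x<1$, we use the identity
\[
\phi(v)\nu+\phi(v')\nu'=2y\Phi^2-\frac{x(\phi(v)-\phi(v'))^2}{2(1-x)}+\left[a\sigma+b\sigma'+\frac{\sigma^2+\sigma'^2-2x\sigma\sigma'}{1-x^2}\right].
\]
We claim that the bracket is at most $\sum_u(1+c_u)$, where
\[
c_u=\xi_u^2\,\frac{\lambda_u^2+\lambda_u'^2-2\lambda_u^2\lambda_u'^2}{1-\lambda_u^2\lambda_u'^2}.
\]
For $k\le1$ there is equality, by \eqref{eq:marked}. For $k=2$, let the edges of the arc have weights $x_1,x_0,x_2$ in order, and let $\xi_1,\xi_2$ be the two values of $\xi_u$. Then $a\sigma+b\sigma'=2-2x_0\xi_1\xi_2$ by \eqref{eq:marked}. The fraction in the bracket equals
\[
c_1+c_2+2x_0\xi_1\xi_2\,\frac{x_1^2+x_2^2-x_1^2x_2^2-x^2}{1-x^2}\le c_1+c_2+2x_0\xi_1\xi_2 ,
\]
which proves the claim.

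It remains to show that $c_u\le\frac13$. The fraction defining $c_u$ is at most $1$, and it is nondecreasing in $\lambda_u$ and $\lambda_u'$. So we may assume that $\lambda=1/(3\xi_u^2)<1$. Then Lemma~\ref{lem:edge} gives $c_u\le2\xi_u^2\lambda^2/(1+\lambda^2)\le\xi_u^2\lambda=\frac13$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The bounds of Section~\ref{sec:arcs} do not involve $s$. The next lemma converts them into the entropy criterion for a theta graph. We will use the numerical values
\begin{equation}\label{eq:num}
2^s=1.521\ldots,\qquad 4^s=2.314\ldots,\qquad (13/2)^s=3.105\ldots,\qquad 10^s=4.030\ldots<1+2\cdot2^s .
\end{equation}

\begin{lemma}\label{lem:numerical}
Let $y_1,y_2,y_3\in(0,\frac12]$ and put $S=1-\sum y_i$. Let $(k_1,k_2,k_3)$ be a permutation of $(1,1,0)$ or $(2,0,0)$. Suppose that $q_1+q_2+q_3=1$ and that, for each $i$,
\[
y_i\le q_i\le D^{k_i}(y_i),\qquad q_i\le D^{k_i-1}(y_i)+\tfrac2{15}\ \text{ if }k_i\ge1,\qquad S\le\tfrac43q_i(1-q_i).
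\]
Then $\sum Y(y_i)\ge1$. If equality holds, then two indices $i$ have $k_i=1$ and $q_i=y_i+\frac2{15}$.
\end{lemma}

\begin{proof}
Order the indices so that $y_1\le y_2\le y_3$, and note that $S=\sum(q_i-y_i)$.

Suppose first that $y_1\ge\frac15$. In type $(1,1,0)$ we have $S\le\frac4{15}$. In type $(2,0,0)$ we have $S<\frac4{15}$. Indeed, otherwise one of the two indices with $k_i=0$ has $q_i=y_i\le\frac4{15}$, and then $S\le\frac43\cdot\frac{44}{225}<\frac4{15}$. Thus $\sum y_i\ge\frac15+\frac15+\frac13$. Concavity and \eqref{eq:s} give $\sum Y(y_i)\ge1$, with strict inequality unless $S=\frac4{15}$.

From now on $y_1<\frac15$, and we prove strict inequality. The function $\epsilon(y)=D(y)-y$ increases on $[0,\frac13]$, and $\epsilon(\frac15)=\frac2{15}$. We claim that
\begin{equation}\label{eq:S}
S\le\epsilon(y_1)+\epsilon(t),\qquad\text{where }t=\min\{y_2,D(y_1),\tfrac15\}.
\end{equation}
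If some $q_i\le t$, then
\[
S\le\tfrac43t(1-t)\le t(1-t)\left(\tfrac1{2-t}+\tfrac1{1+t}\right)=\epsilon(D^{-1}(t))+\epsilon(t),
\]
and \eqref{eq:S} follows. So assume that every $q_i>t$. Then $q_1>y_1$, so $k_1\ge1$.
\begin{itemize}
\item If $k_1=2$, then $y_2=q_2>t$, so $t=\min\{D(y_1),\frac15\}$. The two upper bounds on $q_1$ give $q_1\le D(y_1)+\epsilon(t)$, which is \eqref{eq:S}.
\item If $k_1=1$, then $D(y_1)\ge q_1>t$, so $t=\min\{y_2,\frac15\}$. Let $j\ne1$ be the other index with $k_j=1$. If $t=\frac15$, then $q_j-y_j\le\frac2{15}=\epsilon(t)$. If $t=y_2$, then $q_2>y_2$, so $j=2$, and again $q_j-y_j\le\epsilon(t)$.
\end{itemize}
This proves \eqref{eq:S}. Put $\alpha=D(y_1)<\frac13$.

\emph{Case $\alpha\ge\frac16$.} Let $t'=\min\{y_2,\frac15\}$, $\beta=D(t')\in[\frac16,\frac13]$ and $\gamma=1-\alpha-\beta>\frac13$. By \eqref{eq:S}, $y_2+y_3\ge t'+\gamma$. We have $\gamma\le\frac12$: this is clear if $t'=\frac15$, and otherwise $\gamma\le y_3$. Since $y_2,y_3\ge t'$, concavity gives
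\[
\sum Y(y_i)\ge\widetilde Y(\alpha)+\widetilde Y(\beta)+Y(\gamma),\qquad\text{where }\widetilde Y=Y\circ D^{-1}.
\]
The function $\widetilde Y$ also satisfies the equations \eqref{eq:ode}, with exponent $s$. For $z=\od(y)\le\frac12$ we have $\od(\widetilde Y(y))=(z/2)^s\ge\frac45z$. Hence
\[
1-2\widetilde Y(y)\le\frac{5-4z}{5+4z}\le\frac32\cdot\frac{1-z}{1+z}=\frac32(1-2y).
\]
As $s<\frac23$, it follows that $\widetilde Y$ is concave on $[0,\frac13]$. With $c=3-6Y(\frac13)$, we obtain
\[
Y(y)\ge\tfrac12+c(y-\tfrac12)\ \text{ on }[\tfrac13,\tfrac12],\qquad \widetilde Y(y)\ge\tfrac14+c(y-\tfrac14)\ \text{ on }[\tfrac16,\tfrac13].
\]
Indeed, the first is an equality at both endpoints. The second is an equality at $\frac13$ by \eqref{eq:s}. At $\frac16$ it reads $1/(1+10^s)\ge1/(2+2\cdot2^s)$, which holds strictly by \eqref{eq:num}. In particular it is strict at $\alpha$. Adding the three bounds gives $\sum Y(y_i)>1$.

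\emph{Case $\alpha<\frac16$.} Then $x=\od(y_1)<\frac1{10}$. Put $\beta=D(\alpha)=4x/(1+4x)<\frac27$. By \eqref{eq:S}, $y_2+y_3\ge1-\beta$, so $y_2,y_3\in[\frac15,\frac12]$. On this interval $Y(y)\ge\frac12-\frac23(\frac12-y)$, since $Y(\frac15)>\frac3{10}$. So it suffices to show that $Y(y_1)>\frac23\beta$, which is equivalent to $3x^{s-1}+4x^s>8$. The left side decreases on $(0,\frac1{10}]$, and its value at $\frac1{10}$ is $34/10^s>8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{subsec:comp} that the equilateral $K_4$ has $\hsup_G(\ell)=s$. By Section~\ref{sec:reduction}, it remains to show that $\hsup_G(\ell)>s$ in every other instance of (I), (II) and (III).

\emph{Cases (I) and (II).} The shares of the three arcs sum to $1$. Summing Lemma~\ref{lem:arc}(3) over the arcs gives
\[
2\Phi^2\le\phi(v)^2+\phi(v')^2\le2\Phi^2\sum y_i+\tfrac83 .
\]
By \eqref{eq:share}, $S\le4/(3\Phi^2)\le\frac43q_i(1-q_i)$ for each $i$. Thus Lemma~\ref{lem:numerical} applies, and $\h_H(\ell)\ge s$. If equality holds, then we are in case (I), and Lemma~\ref{lem:arc}(2) gives $p=\frac13$ along both marked arcs. Then $p=\frac13$ everywhere, and every edge has weight $\frac12$ by \eqref{eq:basic}.

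\emph{Case (III).} At a trivalent vertex $v$ of the barbell, let $p$ denote the value of $p$ on the bar, let $z=\od(p)$, and let $x$ be the weight of the loop. Put
\[
R=\frac{2z^s}{x^{-s}-1}.
\]
Define $p',z',x',R'$ in the same way at the other trivalent vertex. The square of the weight of the bar is $zz'\le1$. So $\h_H(\ell)>s$ if $RR'>1$, and $\h_H(\ell)=s$ if $RR'=1$. The loop at $v$ has share $q=(1-p)/2$, and Lemma~\ref{lem:arc}(3) gives
\begin{equation}\label{eq:loop}
1-p-2y\le\frac4{3\phi(v)^2}=\frac{4p(1-p)}{3\mu},
\end{equation}
where $\mu$ is the measure of the bar.

If $z\le1$, then by \eqref{eq:share} and \eqref{eq:loop} we may apply Lemma~\ref{lem:numerical} to the triple $(y,y,p)$, with shares $(q,q,p)$ and type $(1,1,0)$. It gives $2Y(y)+Y(p)\ge1$, which is equivalent to $R\ge1$. Equality forces the proportions on the loop, and hence $p$, to equal $\frac13$.

For any $z$, Lemma~\ref{lem:arc}(1) gives $1/x\le2+4z$. Therefore $R\ge2/\Theta(1/z)$, where $\Theta(\zeta)=(4+2\zeta)^s-\zeta^s$. The derivative of $\Theta$ has the sign of $2-(2+4/\zeta)^{1-s}$, so $\Theta$ first decreases and then increases. We have $\Theta(2)=\vartheta^3-\vartheta=2$ and $\Theta(0)=4^s$, and $\Theta(\frac12)<2$ by \eqref{eq:num}. Hence $R>1$ for $1<z\le2$, and $R\ge2/4^s$ for $z>2$.

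Suppose that $z,z'\le2$. Then $RR'\ge1$, with equality only for the equilateral necklace. On that graph $\mu$ is constant, so we may instead choose $e_0$ as in case (II) and conclude that $\hsup_G(\ell)>s$.

Finally, suppose that $z>2$; the case $z'>2$ is symmetric. Then $p'<\frac13$, and $\mu\ge\frac85$ by Lemma~\ref{lem:vertex}. At the other vertex, \eqref{eq:loop} gives $2y'\ge(1-p')(1-\frac56p')$. Thus
\[
\frac1{x'}\le1+2z'\,\frac{11-5p'}{6-5p'}\le1+\frac92z' .
\]
The function $(\zeta+\frac92)^s-\zeta^s$ is decreasing and $1/z'>2$, so $R'\ge2/((13/2)^s-2^s)$. By \eqref{eq:num},
\[
RR'\ge\frac4{2.32\cdot1.59}>1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACH} T.~Aougab, M.~Clay and T.~Hamed, \emph{Subgraph entropy}, Bull. Lond. Math. Soc. \textbf{58} (2026), no.~6, e70397; arXiv:2506.18838.

\bibitem{BP} A.~Basmajian and H.~Parlier, \emph{The entropy spectrum of hyperbolic surfaces}, arXiv:2608.20143.

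\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{KN} I.~Kapovich and T.~Nagnibeda, \emph{The Patterson--Sullivan embedding and minimal volume entropy for outer space}, Geom. Funct. Anal. \textbf{17} (2007), 1201--1236.

\bibitem{KeL} G.~Keller and C.~Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

\bibitem{KL} W.~Kim and S.~Lim, \emph{Notes on the values of volume entropy of graphs}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 5117--5129.

\bibitem{Lim} S.~Lim, \emph{Minimal volume entropy for graphs}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5089--5100.

\bibitem{LP} E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. \textbf{26} (2016), 1190--1216.

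\bibitem{WF} Y.~Watanabe and K.~Fukumizu, \emph{Graph zeta function in the Bethe free energy and loopy belief propagation}, Adv. Neural Inf. Process. Syst. \textbf{22} (2009); arXiv:1002.3307.

\end{thebibliography}

\end{document}
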